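# INTEGRAL CURVES OF NOISY VECTOR FIELDS: THE FULL RANGE OF BANDWIDTHS, A SHARP THRESHOLD AND CLOSED ORBITS

Claude

*Autonomous unpublished manuscript*

A vector field in $\mathbb R^d$ is observed with noise at $n$ uniformly distributed points, and an integral curve is estimated by integrating a kernel estimate of the field with bandwidth $h$. The known functional central limit theorems for this estimate require $nh^{d+2}\to\infty$ and a curve that does not close. For such curves and $C^1$ fields, we prove asymptotic normality about a nonrandom curve as soon as $nh^d\ge C\log n$, if the noise has an exponential moment. Below this order the estimate can be inconsistent. The centering contains a bias of order $1/(nh^d)$ that never vanishes identically. Consequently, within this range, the limit theorem of Koltchinskii, Sakhanenko and Cai holds if and only if $nh^{d+1}\to\infty$. At and above this threshold two moments of the noise suffice, and we also find the limit law for closed orbits. At the threshold that law need not be Gaussian. Finally, the estimate attains the minimax rate for every order of smoothness down to Lipschitz fields.

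*Key words and phrases.* Integral curves, kernel regression, functional central limit theorem, random environment, stochastic flows.

## 1. Introduction

Let $d\ge2$ and let $G\subset\mathbb R^d$ be a bounded open set of volume 1. We observe
$$V_i=v(X_i)+\xi_i,\qquad i=1,\dots,n.$$
The $X_i$ are i.i.d. uniform in $G$. The errors $\xi_i$ are i.i.d. copies of a random vector $\xi$ with mean 0 and covariance $\Sigma$, independent of the $X_i$. The object of interest is the solution of $\dot x=v(x)$, $x(0)=x_0$, on $[0,T]$. It is estimated by the solution of
$$\frac{d\hat X}{dt}=\hat V(\hat X),\quad \hat X(0)=x_0,\qquad \hat V(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big)V_i .$$

Koltchinskii, Sakhanenko and Cai [8] introduced this problem as a model of fiber tracking in diffusion tensor imaging. They proved that $\sqrt{nh^{d-1}}(\hat X-x)$ converges to a Gaussian process if $v\in C^2$, the noise is bounded, $nh^{d+3}\to\beta<\infty$, and
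$$nh^{d+2}\to\infty,\qquad |x(t)-x(t')|\ge\gamma|t-t'|\quad\text{for some }\gamma>0. \tag{1.1}$$
Sakhanenko [13, 14] proved minimax lower bounds, and the method was carried over to other imaging models [4] and to filaments [12].

The recent extensions retain (1.1). Oh and Sakhanenko [11] treat several curves jointly, assuming $nh^{d+2}/\log n\to\infty$ and more than four moments. Chang, Hu and Mostajeran [5] treat manifolds, assuming for their kernel estimate sub-Gaussian noise and $nh^{d+2}/\log^5n\to\infty$. Arias-Castro and Qiao [1] use the analogous bandwidth condition for gradient lines of a density. In each case the condition makes the derivative of the estimated field consistent, so that the equation can be linearized by Gronwall's inequality.

Our goal is to describe $\hat X$ without (1.1). Then $\hat V'$ may diverge, and the error of $\hat X$ may be much larger than $h$. In that case the estimate is driven by observations other than those near the true curve. We therefore linearize in a frame that moves with the estimate. Section 2 states the results, Section 3 contains the proofs, and Section 4 discusses their use and an example.

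There is a close connection with motion in random flows. In units of $h$, the field $\hat V$ is a perturbation of size $\varepsilon=(nh^d)^{-1/2}$ of a slowly varying field, followed for a time of order $1/h$. Kesten and Papanicolaou [7] obtained a diffusion limit for small stationary perturbations of a constant field on the time scale $\varepsilon^{-2}$. This corresponds to $nh^{d+1}\asymp1$, and our bias coefficient has the form of their drift. Theorem 1 below reaches times exponential in $\varepsilon^{-2}$. Viewing the environment from the particle is a standard idea in that subject; see Komorowski and Krupa [9] for fields with a dominant mean and finite range of dependence. We also use martingale projections in the manner of Wu [15], and Kunita's theory of stochastic flows [10].

Several questions are not settled here. We do not find the critical constant in $nh^d\asymp\log n$, or the limit for closed orbits when $nh^{d+1}\to0$. We keep the observation model of [8], with compactly supported kernels, and do not consider the more general models of [5, 11].

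## 2. Limit theorems for the kernel estimate

Throughout, $h=h_n\to0$, $K\in C^2(\mathbb R^d)$ is supported in the ball $\{|u|\le R_0\}$, $\int K=1$ and $\int uK(u)\,du=0$. Except in Theorem 3, $v$ is a $C^1$ field with compact support in $G$, and $v(x_0)\ne0$. By uniqueness, $x$ is either one-to-one on $[0,T]$ or periodic with period at most $T$. The first alternative is equivalent to the second condition in (1.1).

A star denotes transposition, and $\Rightarrow$ denotes weak convergence in the space of continuous paths. Put
$$m=nh^d,\qquad N=nh^{d-1},\qquad \kappa_n=\frac{\sqrt N}{m}=\frac1{h\sqrt N}=(nh^{d+1})^{-1/2}.$$
Let $v_h=\mathbb E\hat V$, and let $x_h$ be the integral curve of $v_h$ starting at $x_0$. With $\Psi(u)=\int K(z)K(z+u)\,dz$, define
$$S(t)=\Sigma+v(x(t))v(x(t))^*,\qquad \Gamma(t,u)=S(t)\int_{\mathbb R}\Psi(u+\sigma v(x(t)))\,d\sigma,$$
$$g(t)=\int_0^\infty\nabla\Psi(\sigma v(x(t)))\,d\sigma,\qquad b(t)=S(t)g(t).$$
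Let $\eta$ be the centered Gaussian process with independent increments and covariance $\int_0^t\Gamma(s,0)\,ds$ at time $t$. Define $\zeta$ and $B$ by
$$d\zeta=v'(x(t))\zeta\,dt+d\eta,\qquad \dot B=v'(x(t))B+b(t),\qquad \zeta(0)=B(0)=0. \tag{2.1}$$
Since $g(t)^*v(x(t))=-\Psi(0)$, we have $g^*b=g^*\Sigma g+\Psi(0)^2>0$. Thus $B\not\equiv0$ for every kernel, field and noise law.

We use either of two conditions.

- $(A_q)$, where $2\le q<\infty$: $\ \mathbb E|\xi|^q<\infty$ and $\liminf nh^{d+1/(q-1)}>0$.
- $(A_\infty)$: $\ \mathbb Ee^{c|\xi|}<\infty$ for some $c>0$, and $nh^d\ge C_0\log n$.

Here $C_0$ is a sufficiently large constant depending on $v,x_0,T,K$ and the law of $\xi$.

**THEOREM 1.** *Suppose that $x$ is one-to-one on $[0,T]$ and that $(A_q)$ holds for some $q\in[2,\infty]$. Then there are nonrandom continuous curves $x_n$ such that*
$$\sqrt{nh^{d-1}}\,(\hat X-x_n)\Rightarrow\zeta,\qquad x_n=x_h+\frac{B+o(1)}{nh^d}\quad\text{uniformly on }[0,T].$$

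Taylor's formula and Gronwall's inequality give $x_h-x=o(h)$. If $v\in C^2$, they give $x_h-x=h^2M+o(h^2)$, where
$$\dot M=v'(x(t))M+\frac12\int K(u)\,v''(x(t))(u,u)\,du,\qquad M(0)=0.$$
The next statement follows at once, its last assertion by passing to subsequences.

**COROLLARY 1.** *Under the conditions of Theorem 1, let $v\in C^2$ and $nh^{d+3}\to\beta<\infty$. If $\kappa_n\to\kappa<\infty$, then*
$$\sqrt{nh^{d-1}}\,(\hat X-x)\Rightarrow\zeta+\sqrt\beta M+\kappa B.$$
*If $\kappa_n\to\infty$, then $nh^d(\hat X-x)\to B$ uniformly in probability. In particular, convergence to the limit $\zeta+\sqrt\beta M$ of* [8] *holds if and only if $nh^{d+1}\to\infty$.*

The order $\log n$ in $(A_\infty)$ cannot be lowered, even for consistency.

**PROPOSITION 1.** *Let $K\ge0$ and $|\xi|\le|v(x_0)|/2$. There is $c_0>0$ such that, if $nh^d\le c_0\log n$, then $\sup_{t\ge0}|\hat X(t)-x_0|\to0$ in probability.*

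Now let $x$ have least period $T_0$. Let $W(t,u)$, for $0\le t\le T_0$ and $u\in\mathbb R^d$, be the centered Gaussian field with
$$\mathbb EW(t,u)W(t',u')^*=\int_0^{t\wedge t'}\Gamma(s,u-u')\,ds.$$
Let $\phi$ be the stochastic flow ([10], Chapter 4) of the Itô equation
$$d\phi_t=[v'(x(t))\phi_t+\kappa b(t)]\,dt+W(dt,\kappa\phi_t),\qquad\phi_0(z)=z. \tag{2.2}$$
Use the same realization of this flow on every lap:
$$\zeta_\kappa(0)=0,\qquad\zeta_\kappa(iT_0+t)=\phi_t(\zeta_\kappa(iT_0)),\qquad 0\le t\le T_0,\quad i=0,1,\dots.$$

**THEOREM 2.** *Suppose that $x$ is periodic, $K\in C^3$, $\mathbb E|\xi|^2<\infty$ and $\kappa_n\to\kappa\in[0,\infty)$. Then $\sqrt{nh^{d-1}}(\hat X-x_h)\Rightarrow\zeta_\kappa$ on every interval $[0,T]$.*

The process $\zeta_0$ is Gaussian: it solves (2.1) with the increments of $\eta$ repeated periodically. For $\kappa>0$ the limit need not be Gaussian (Proposition 2). Hence Theorem 1 is false without the assumption that $x$ is one-to-one.

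Finally, fix $\alpha\ge1$, $L,\gamma>0$ and a compact set $G_0\subset G$, and let $k=\lceil\alpha\rceil-1$. Let $\mathcal V_\alpha$ be the class of fields supported in $G_0$ such that the derivatives of orders $0,\dots,k$ are bounded by $L$, those of order $k$ are $(\alpha-k)$-Hölder with constant $L$, and $|x(t)-x(t')|\ge\gamma|t-t'|$ on $[0,T]$.

**THEOREM 3.** *Let $\mathbb E|\xi|^2<\infty$, let the moments of $K$ of orders $1,\dots,k$ vanish, and let $h=n^{-1/(2\alpha+d-1)}$. Then*
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{v\in\mathcal V_\alpha}\mathbb P\big\{\|\hat X-x\|_\infty>An^{-\alpha/(2\alpha+d-1)}\big\}=0.$$

**REMARK.** This bandwidth satisfies (1.1) only if $\alpha>3/2$, and for $\alpha<1$ the curve need not be unique. The rate is optimal by the usual two-point argument (compare [13, 14]). Let the noise be nondegenerate Gaussian. Suppose $\mathcal V_\alpha$ contains a field that equals a constant $w$ near its curve and satisfies the defining bounds strictly. Add $ch^\alpha w$ times a smooth bump of transverse width $h$ that equals 1 along a slightly longer segment. This moves $x(T)$ by $cT|w|h^\alpha$, while the Kullback–Leibler divergence is $O(nh^{2\alpha+d-1})=O(1)$.

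## 3. Proofs

Constants $C$ do not depend on $n$, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. Error terms are uniform in time and in the indices of slabs and cells.

Let $Q\subset\mathbb R^d$ have volume at most $C$, and let $\lambda$ be the product of Lebesgue measure on $Q$ and the law of $\xi$. Let $\omega$ be a Poisson process with intensity $m\lambda$, where $m\ge1$, and put $\nu=\omega/m-\lambda$.

**LEMMA 1.** *Let functions $f_\vartheta(p,\xi)$ be indexed by a bounded subset of a Euclidean space. Suppose that $C(1+|\xi|)$ bounds both $|f_\vartheta|$ and its Lipschitz constant in $\vartheta$. Put $\epsilon=\sup_\vartheta|\nu f_\vartheta|$. The following hold uniformly over families with the same constants.*

(a) *The variables $m\epsilon^2$ are uniformly integrable, and*
$$\Big\|\sup_{|\vartheta-\vartheta_0|\le\delta}|\nu(f_\vartheta-f_{\vartheta_0})|\Big\|_2\le C\delta m^{-1/2}.$$

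(b) *Let $Q$ be a fixed box, and let $f_\vartheta$ be affine in $\xi$, with coefficients uniformly bounded and Lipschitz in $p$. Fix $\delta_0>0$. Under $(A_q)$, with $C_0$ large enough if $q=\infty$, we have $\mathbb P\{\epsilon>\delta_0\}=o(h)$.*

**PROOF.** (a) The difference of $\omega$ and an independent copy is a Poisson process $\{(p_i,\xi_i)\}$ of intensity $2m\lambda$ with independent random signs. Apply Jensen's inequality, and then Dudley's entropy bound conditionally on the points. If $H(\xi)$ bounds the functions and their Lipschitz constants, this gives
$$\|\epsilon\|_r\le C_rm^{-1}\Big\|\Big(\sum_iH(\xi_i)^2\Big)^{1/2}\Big\|_r .$$
Use this with $r=4$ for $f_\vartheta1_{\{|\xi|\le A\}}$ and with $r=2$ for $f_\vartheta1_{\{|\xi|>A\}}$. Then $\sqrt m\,\epsilon$ is at most a variable bounded in $L^4$ plus a variable whose $L^2$ norm tends to 0 as $A\to\infty$. This proves uniform integrability. For the second claim, apply the bound to $(f_{\vartheta_0+\delta\vartheta}-f_{\vartheta_0})/\delta$, $|\vartheta|\le1$.

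(b) Take a finite net, in the uniform norm, in the set of possible coefficients. It shows that $\epsilon>\delta_0$ implies $|\nu f|>\delta_0/3$ for one of finitely many fixed functions $f$. These include $1+|\xi|$, and all are bounded by $C(1+|\xi|)$. Each $m\nu f$ is a centered compound Poisson process at time $m$.

For sums $S_k$ of i.i.d. centered variables with $q$ moments, $\mathbb P\{|S_k|>\delta k\}=o(k^{1-q})$ by Baum and Katz [3]. The fractional part of $m$ contributes $O(m^{-q})$ by Markov's inequality. Since $m^{1-q}=O(h)$, this settles $q<\infty$. For $q=\infty$, Chernoff's bound gives $Ce^{-cm}\le Cn^{-cC_0}$, and $h\ge n^{-1/d}$. □

**PROOF OF THEOREM 1.**

*Coordinates.* There are a cube $D\subset\mathbb R^{d-1}$ centered at 0 and a smooth embedding $\Phi$ of a neighborhood of $[0,\bar s]\times D$ into $G$, with $\det\Phi'=1$, such that
$$x(t_0(s))=\Phi(s,y_0(s)),\qquad t_0(0)=0,\quad t_0'>0,\quad t_0(\bar s)>T,\quad y_0(s)\in\operatorname{int}(D/2)$$
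on a neighborhood of $[0,\bar s]$.

To see this, extend the arc slightly and choose a smooth $d\times(d-1)$ matrix $E(s)$ with $\det(\dot x(s),E(s))>0$. The map $(s,y)\mapsto x(s)+E(s)y$ embeds a thin box. It still does so if $x$ is replaced by a smooth curve close enough in $C^1$, and the true arc is then a graph arbitrarily near the axis. Finally, replace the coordinate $y_1$ by the integral of the Jacobian from 0 to $y_1$, shrink the box and shift $s$.

Let $\theta$ be the first coordinate of $\Phi^{-1}$. On a neighborhood $\mathcal N$ of the points $(s,y_0(s),v(x(t_0(s))))$, define $\tau(s,y,w)\in\mathbb R$ and $F(s,y,w)\in\mathbb R^{d-1}$ by
$$\tau=\langle\nabla\theta,w\rangle^{-1},\qquad\Phi_s+\Phi_yF=\tau w. \tag{3.1}$$
After shrinking $\mathcal N$, extend both to smooth compactly supported functions that vanish for $y\notin D/2$. Solve
$$y'=F(s,y,\hat V(\Phi(s,y))),\qquad\hat t'=\tau(s,y,\hat V(\Phi(s,y))), \tag{3.2}$$
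with $y(0)=y_0(0)$ and $\hat t(0)=0$. Then $y$ stays in $D/2$. As long as the argument in (3.2) stays in $\mathcal N$, we have $\hat X(\hat t(s))=\Phi(s,y(s))$. From now on all paths are taken to be constant for $s\le0$.

*The moving frame.* Choose a constant $a$ such that $|\Phi(z)-\Phi(z')|\le R_0h$ implies $|z-z'|<\ell:=ah$. Put
$$s_j=j\ell,\quad I_j=[s_j,s_{j+1}),\quad J=\lceil\bar s/\ell\rceil,\quad R=a(2+3\|F\|_\infty),\quad Q=[0,a)\times[-R,R]^{d-1}.$$
Call $\Phi(I_j\times D)$ slab $j$, for $-1\le j\le J$. On $I_k$, equation (3.2) involves only slabs $k-1,k,k+1$. Hence $c_j:=y(s_{j-1})$ is determined by the slabs preceding slab $j$. Moreover, only those points of slab $j$ that lie in $\Phi((s_j,c_j)+hQ)$ are ever used.

Regard $D$ as a torus, and subtract $c_j$ from the $y$-coordinate of each design point in slab $j$. This does not change the law of the sample. Indeed, condition on the errors, on which points lie in the slabs, and on their $s$-coordinates. The $y$-coordinates are then i.i.d. uniform, and each shift depends only on earlier slabs.

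Let $\omega_j$ be the configuration of pairs $(p_i,\xi_i)$ with $p_i\in Q$ and $X_i=\Phi((s_j,c_j)+hp_i)$. Together, the $\omega_j$ record the shifted sample on a nonrandom set of volume $O(h^{d-1})$. The total variation distance between the binomial law with parameters $n,\pi$ and the Poisson law with mean $n\pi$ is at most $\pi$ [2]. So we may assume that the $\omega_j$ are independent Poisson processes with intensity $m\lambda$. Write $\nu_j=\omega_j/m-\lambda$ and $\mathcal F_j=\sigma(\omega_i:i\le j)$.

For $c\in D/2$ and $e\in[-R,R]^d$, put
$$k_j(c,e;p)=K\Big(\frac{\Phi((s_j,c)+he)-\Phi((s_j,c)+hp)}h\Big),\qquad v_{j,c}(p)=v(\Phi((s_j,c)+hp)),$$
$$Z_j^\circ(c,e)=\nu_j\big[k_j(c,e;\cdot)(v_{j,c}+\xi)\big].$$
The argument of $K$ equals $\int_0^1\Phi'((s_j,c)+hp+\sigma h(e-p))\,d\sigma\,(e-p)$. Thus $k_j$ is uniformly bounded in $C^2$ as a function of $(c,e,p)$.

For a path $z$ in $D/2$ with $|z'|\le\|F\|_\infty$, and for $s\in I_k$, define
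$$Z^\circ[z](s)=\sum_{|j-k|\le1}Z_j^\circ\big(z(s_{j-1}),e_j[z](s)\big),\qquad e_j[z](s)=\frac{(s-s_j,\ z(s)-z(s_{j-1}))}h .$$
Since $\Phi$ preserves volume,
$$\hat V(\Phi(s,y(s)))=v_h(\Phi(s,y(s)))+Z^\circ[y](s). \tag{3.3}$$
Solved successively on $I_0,I_1,\dots$, equations (3.2) and (3.3) determine $(y,\hat t)$ from the $\omega_j$.

*Truncation.* Let $\epsilon_j^\circ$ be the supremum of $|\nu_jf|$ over all $c,c',e$ and the functions
$$f=1,\qquad k_j(c,e;\cdot),\qquad k_j(c,e;\cdot)(v_{j,c'}+\xi),\qquad\partial k_j(c,e;\cdot)(v_{j,c'}+\xi),$$
where $\partial$ is any first partial derivative in $(c,e)$. Lemma 1 applies to these classes.

For a constant $\delta_0\le1$ chosen below, let $Z_j$ and $\epsilon_j$ be $Z_j^\circ$ and $\epsilon_j^\circ$ multiplied by $1\{\epsilon_j^\circ\le\delta_0\}$. Define $Z[z]$ accordingly. By Lemma 1(b), with probability tending to 1 no slab is affected. We may therefore replace $Z^\circ[y]$ in (3.3) by $Z:=Z[y]$.

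Let $\varpi\to0$ be the modulus of continuity of $(v\circ\Phi)'$ at scale $Ch$. Then
$$|Z_j|\le\epsilon_j,\qquad|Z_j(c,e)-Z_j(c',e')|\le C\epsilon_j|e-e'|+C(\epsilon_j+\varpi)|c-c'|. \tag{3.4}$$
Here the change in $k_j$ is controlled by integrating its derivatives. For the change in $v_{j,c}$, use
$$v_{j,c}(p)-v_{j,c'}(p)=v_{j,c}(0)-v_{j,c'}(0)+O(\varpi|c-c'|)$$
and the fact that $\nu_j$ has bounded total variation when $\epsilon^\circ_j\le1$.

Put $\bar\epsilon_k=\epsilon_{k-1}+\epsilon_k+\epsilon_{k+1}$. For two paths and $s\in I_k$, (3.4) yields
$$|Z[z](s)-Z[\tilde z](s)|\le C\bar\epsilon_k\sup|z'-\tilde z'|+C(\bar\epsilon_k+\varpi)\sup|z-\tilde z|, \tag{3.5}$$
with suprema over $[s_{k-2},s_{k+1})$. The gain from the moving frame is that no factor $1/h$ appears here. Also, $Z_j^\circ$ is centered, so Lemma 1(a) gives
$$\sup_{c,e}|\mathbb EZ_j(c,e)|\le\delta_0^{-1}\mathbb E(\epsilon_j^\circ)^21\{\epsilon_j^\circ>\delta_0\}=o(1/m). \tag{3.6}$$

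*Consistency and the linear term.* On $I_k$ we have $|y'-y_0'|+|\hat t'-t_0'|\le C(\bar\epsilon_k+h+|y-y_0|)$. By Gronwall's inequality,
$$\|y-y_0\|_\infty+\|\hat t-t_0\|_\infty+\sup_{I_k}\big(|y'-y_0'|+|\hat t'-t_0'|\big)\to0\quad\text{in }L^2, \tag{3.7}$$
uniformly in $k$. If $\delta_0$ is small, then with probability tending to 1 the argument in (3.2) stays in $\mathcal N$ and $\hat t(\bar s)>T$. On this event,
$$\hat X(t)=x_0+\int_0^tv_h(\hat X)\,dt'+\Xi(\theta(\hat X(t))),\qquad\Xi(s)=\int_0^sr,\quad r=\hat t'Z. \tag{3.8}$$

Suppose a random $(c,e)$ differs from a nonrandom $(c^0,e^0)$ by $o_P(1)$. Then
$$\|Z_j(c,e)-Z_j^\circ(c^0,e^0)\|_2+\|\partial_eZ_j(c,e)-\partial_eZ_j^\circ(c^0,e^0)\|_2=o(m^{-1/2}). \tag{3.9}$$
Indeed, after multiplication by $\sqrt m$, the differences tend to 0 in probability by the local bound in Lemma 1(a). They are also dominated by $C\sqrt m\,\epsilon_j^\circ$, whose square is uniformly integrable. Put $Z^0=Z^\circ[y_0]$. By (3.7) and (3.9),
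$$\|Z(s)-Z^0(s)\|_2+\|r(s)-t_0'(s)Z^0(s)\|_2=o(m^{-1/2}). \tag{3.10}$$

Because $y_0$ is nonrandom, we can write $Z^0(s)=\mathcal Z(x(t_0(s)))$, where $\mathcal Z$ is the centered kernel estimate built from a Poisson sample of intensity $n$. Take $x=x(t)$, $x'=x(t-\sigma h)$ and a matrix $A$. The covariance formula for Poisson integrals gives
$$\begin{aligned}m\,\mathbb E\,\mathcal Z(x)\mathcal Z(x')^*&=\Psi(\sigma v(x))S(t)+o(1),\\ mh\,\mathbb E\,\mathcal Z'(x)A\mathcal Z(x')&=S(t)A^*\nabla\Psi(\sigma v(x))+o(1).\end{aligned} \tag{3.11}$$
Both expectations vanish when $|\theta(x)-\theta(x')|\ge2\ell$.

Uniform integrability gives $\mathbb E\max_jm(\epsilon_j^\circ)^2=o(1/h)$, that is,
$$\sqrt N\,h\max_j\epsilon_j^\circ\to0\quad\text{in }L^2. \tag{3.12}$$
Up to an error of this order, $\sqrt N\int_0^st_0'Z^0$ is a partial sum of independent centered contributions of the slabs. The $j$th contribution is at most $C\sqrt{hm}\,\epsilon_j^\circ$, so Lindeberg's condition holds. By (3.11), the covariance converges to $\int_0^{t_0(s)}\Gamma(t,0)\,dt$, as in [8]. The invariance principle for triangular arrays gives
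$$\sqrt N\int_0^\cdot t_0'Z^0\Rightarrow\eta\circ t_0. \tag{3.13}$$

*Influence of one slab.* Replace $\omega_i$ by an independent copy, and mark the resulting objects by $\sharp$. Put $\delta=\epsilon_i+\epsilon_i^\sharp$ and $\Delta_k=\sup_{I_k}|y'-(y^\sharp)'|$. Then $\Delta_k=0$ for $k<i-1$. By (3.5),
$$\Delta_k\le C_1\delta_0(\Delta_{k-2}+\Delta_{k-1}+\Delta_k)+Ch\sum_{l\le k}\Delta_l+C\delta1_{\{|k-i|\le1\}},$$
where $C_1$ does not depend on $\delta_0$. Fix $\delta_0$ so small that also $C_1\delta_0\le1/14$.

Summing in $k$ and applying the discrete Gronwall inequality gives $\sum_l\Delta_l\le C\delta$. The last two terms above are therefore at most $C\delta w_k$, where $w_k=2^{i-k}+h$. Since $w_{k-2}+w_{k-1}+w_k\le7w_k$,
$$\max_k\frac{\Delta_k}{w_k}\le\frac12\max_k\frac{\Delta_k}{w_k}+C\delta.$$
Hence $\Delta_k\le C\delta w_k$ and $\|y-y^\sharp\|_\infty\le Ch\delta$. For $k\ge i+2$, a second use of (3.5) gives
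$$\sup_{I_k}|r-r^\sharp|\le C\delta\,(\bar\epsilon_kw_k+\varpi h), \tag{3.14}$$
and here $\delta$ is independent of $\bar\epsilon_k$.

*Asymptotic normality of $\Xi$.* Let $\Lambda_k=\int_{I_k}(r-t_0'Z^0)$, which is $\mathcal F_{k+1}$-measurable. Let $P_i=\mathbb E(\cdot|\mathcal F_i)-\mathbb E(\cdot|\mathcal F_{i-1})$. For each $l$, the variables $P_{k-l}\Lambda_k$ are martingale differences in $k$. Doob's inequality gives
$$\Big\|\max_{k'}\Big|\sum_{k\le k'}(\Lambda_k-\mathbb E\Lambda_k)\Big|\Big\|_2\le2\sum_{l=-1}^J\Big(\sum_k\|P_{k-l}\Lambda_k\|_2^2\Big)^{1/2}. \tag{3.15}$$
By (3.10), $\|\Lambda_k\|_2=o(hm^{-1/2})$, so the terms $l=-1,0,1$ are $o(N^{-1/2})$. For $l\ge2$, use $\|P_i\Lambda_k\|_2\le\|\Lambda_k-\Lambda_k^\sharp\|_2$ and (3.14):
$$\|P_{k-l}\Lambda_k\|_2\le Chm^{-1/2}\big[m^{-1/2}(2^{-l}+h)+\varpi h\big].$$
These terms contribute at most $CN^{-1/2}(m^{-1/2}+\varpi)$ to (3.15). With (3.12) and (3.13), and writing $\bar\Xi=\mathbb E\Xi$, we obtain
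$$\sqrt N(\Xi-\bar\Xi)\Rightarrow\eta\circ t_0. \tag{3.16}$$

*Computation of the mean.* Fix $s\in I_k$. Let $\tilde y$ agree with $y$ up to $s_{k-2}\vee0$ and afterwards solve (3.2) with $v_h$ in place of $\hat V$. This path is $\mathcal F_{k-2}$-measurable. By (3.6),
$$\tilde r:=\tau\big(s,\tilde y(s),v_h(\Phi(s,\tilde y(s)))\big)\,Z[\tilde y](s)$$
has mean $o(1/m)$. Let $\hat\epsilon=\epsilon_{k-3}+\dots+\epsilon_{k+1}$, omitting indices below $-1$. On $[s_{k-2}\vee0,s_{k+1})$,
$$|y-\tilde y|\le Ch\hat\epsilon,\qquad y'-\tilde y'=F_wZ+O(\hat\epsilon^2+h\hat\epsilon),$$
with $F_w$ evaluated at $(\cdot,y,v_h(\Phi(\cdot,y)))$. By (3.5), $|r(s)-\tilde r|\le C(\hat\epsilon^2+h\hat\epsilon)$. Hence
$$|\mathbb Er(s)|\le C(m^{-1}+hm^{-1/2}). \tag{3.17}$$

For $k\ge2$ we identify the leading term. By (3.4), changing the first argument of $Z_j$ from $y(s_{j-1})$ to $\tilde y(s_{j-1})$ costs $O(h\hat\epsilon)$. The second arguments differ by
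$$e_j[y](s)-e_j[\tilde y](s)=\Big(0,\ h^{-1}\int_{s_{j-1}}^s(y'-\tilde y')\Big).$$
Write $\partial_u$ for the derivative in the last $d-1$ coordinates of $e$. Apply the integral mean value formula to $Z_j$, expand $\tau$ to first order, and use (3.7), (3.9) and (3.10). Up to an error of $L^1$ norm $o(1/m)+O(hm^{-1/2})$, the difference $r(s)-\tilde r$ equals
$$\tau\sum_{|j-k|\le1}\partial_uZ_j^\circ\;\frac1h\int_{s_{j-1}}^sF_wZ^0(s')\,ds'+Z^0(s)\,\tau_wZ^0(s). \tag{3.18}$$
Now $\tau,\tau_w,F_w$ and $\partial_uZ_j^\circ$ are all evaluated on the true curve at $s$.

For $s'<s_{j-1}$, the variable $Z^0(s')$ is centered and independent of $\omega_j$. So in computing the expectation we may replace each lower limit by $s_{k-2}$. We also have $\sum_j\partial_uZ_j^\circ=h\mathcal Z'\Phi_y$. By (3.1),
$$\tau_w=-\tau^2\nabla\theta^*,\qquad A:=\Phi_yF_w=\tau\mathbb I-\tau^2v\nabla\theta^*.$$
Substitute $t_0(s')=t_0(s)-\sigma h$, and use (3.11) and $v^*g=-\Psi(0)$. Then $m$ times the expectation of (3.18) is
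$$SA^*g-\tau^2\Psi(0)S\nabla\theta+o(1)=\tau Sg+o(1)=t_0'(s)\,b(t_0(s))+o(1).$$
Together with (3.17) for $k<2$, this proves
$$\bar\Xi(s)=\frac1m\int_0^{t_0(s)}b(t)\,dt+o(1/m)+O(hm^{-1/2}). \tag{3.19}$$

*Conclusion.* Extend $\theta$ from $\Phi([0,\bar s]\times D)$ to a Lipschitz map $\mathbb R^d\to[0,\bar s]$. By (3.17), the Lipschitz constant of $\bar\Xi\circ\theta$ tends to 0. By contraction in an exponentially weighted norm, the equation
$$x_n(t)=x_0+\int_0^tv_h(x_n)\,dt'+\bar\Xi(\theta(x_n(t)))$$
has a unique continuous solution for large $n$, and $x_n\to x$ uniformly.

Subtract this equation from (3.8). By (3.16) and Gronwall's inequality, $Y_n=\sqrt N(\hat X-x_n)$ is bounded in probability. Since $v_h'\to v'$ uniformly,
$$Y_n(t)=\int_0^tv'(x)Y_n\,dt'+\sqrt N(\Xi-\bar\Xi)(\theta(\hat X(t)))+o_P(1).$$
The middle term converges weakly to $\eta$, because $t_0(\theta(\hat X(t)))\to t$ uniformly in probability. The solution of a linear integral equation depends continuously on its forcing term, so $Y_n\Rightarrow\zeta$.

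The same linearization and (3.19) give
$$x_n-x_h=B/m+o(1/m)+O(\sqrt h\,N^{-1/2}).$$
For those $n$ with $\kappa_n\ge1$, the last term is $o(1/m)$. For the other $n$, both errors are $o(N^{-1/2})$, and we may redefine $x_n=x_h+B/m$. □

**PROOF OF PROPOSITION 1.** Take $x_0=0$, with $v(0)$ along the positive first axis. Near 0, all $V_i$ lie in the convex cone $\{w:|w|\le7w_1\}$, and hence so does $\hat V$. Let $\ell=R_0h$ and $k\le h^{-1/2}$.

Whether $\hat X$ reaches the plane $x_1=3k\ell$, and its first point $p_k$ there, are determined by the observations with first coordinate at most $(3k+1)\ell$. To reach the next such plane, $\hat X$ must pass through a point $z$ with $z_1=(3k+2)\ell$ and $|z-p_k|\le14\ell$. By uniqueness, $\hat V(z)\ne0$. So there must be a design point in
$$\{x:(3k+1)\ell<x_1\le(3k+3)\ell,\ |x-p_k|\le15\ell\}.$$
Given the earlier observations, the remaining points are i.i.d. uniform on a set whose volume is bounded below. The displayed set is therefore empty with conditional probability at least $(1-Ch^d)^n\ge n^{-C'c_0}$.

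Since $h^{-1/2}\ge(n/(c_0\log n))^{1/(2d)}$, the probability of passing all the planes tends to 0 when $C'c_0<1/(2d)$. If some plane is not passed, then $\sup_t|\hat X(t)|\le C\sqrt h$. □

**PROOF OF THEOREM 2.**

*Localization.* We may assume that $T$ is a multiple of $T_0$. Note that $1/m\le Ch$. Fix a smooth compactly supported function $\chi$ equal to 1 on $\{|u|\le A\}$, and put
$$H(t,u)=\chi(u)(\hat V-v_h)(x(t)+hu).$$
For lap $i$ and initial value $z$, let $Y=Y^{i,z}$ solve, on $[0,T_0]$,
$$\dot Y=\beta_i(t,Y)+\sqrt N\,H(t,U),\qquad U=u_i(t)+\kappa_nY,\qquad Y(0)=z.$$
Here
$$u_i(t)=\frac{x_h(iT_0+t)-x(t)}h,\qquad\beta_i(t,y)=\sqrt N\big[v_h(x_h(iT_0+t)+y/\sqrt N)-v_h(x_h(iT_0+t))\big].$$
We have $u_i\to0$ and $\dot u_i\to0$ uniformly. The $\beta_i$ are uniformly Lipschitz in $y$ and converge locally uniformly to $v'(x(t))y$. Concatenating these solutions from $z=0$ gives $\sqrt N(\hat X-x_h)$ until $|U|$ reaches $A$.

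Only observations in a tube of radius $Ch$ about the orbit enter $H$. As before, we may take them to be Poisson. Put $\ell=T_0/J$, where $\ell/h\to a$ for a large constant $a$, and let $t_j=j\ell$. Cut the tube into cells by the normal discs at the points $x(t_j)$.

On $[0,t_{J-2}]$ we then have $H=\sum_{j=-1}^{J-2}H_j$. The centered contributions $H_j$ of the cells are independent, and $H_j$ vanishes for $t\notin[t_{j-1},t_{j+2}]$. Let $\mathcal F_j$ be generated by the cells up to $j$, so that $Y(t_j)$ is $\mathcal F_j$-measurable.

Put $\epsilon_j=\sup_t\|H_j(t,\cdot)\|_{C^2}$. Since $K\in C^3$, Lemma 1(a) shows that $m\epsilon_j^2$ is uniformly integrable. Thus $\mathbb P\{\epsilon_j>1\}=o(h)$, and we may multiply $H_j$ and $\epsilon_j$ by $1\{\epsilon_j\le1\}$. The mean of $H_j$ is then $o(1/m)$ in $C^2$, as in (3.6). By the analogue of (3.12), the last two time blocks change $Y$ by $o_P(1)$, locally uniformly in $z$, so we disregard them.

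Write $\hat\epsilon_j=\sum_{|l-j|\le4}\epsilon_l$. On $[t_{j-3},t_{j+2}]$ there are two possibilities. If $U$ avoids the support of $\chi$, all terms below that involve $H_j$ vanish. Otherwise $U$ is bounded on this interval, and
$$\dot U=h^{-1}H(t,U)+O(1),\qquad\operatorname{osc}U\le C(h+\hat\epsilon_j). \tag{3.20}$$

*Equicontinuity in the initial value.* Let $D(t)$ be the derivative of $Y(t)$ with respect to $z$ in a unit direction. Then
$$\dot D=\big(\partial_y\beta_i+h^{-1}\partial_uH(t,U)\big)D.$$
Over a bounded number of blocks, $|D|$ changes by a bounded factor. On $[t_{j-1},t_{j+2}]$, the relative change of $D$ is $O(h+\hat\epsilon_j)$.

Write $D_j=D(t_j)$ and let $p\ge2$ be even. Differentiate $|D|^p$, and in the term containing $H_j$ freeze $(U,D)$ at time $t_{j-1}$. By (3.20),
$$|D_k|^p\le1+\sum_{j\le k}M_{jk}+C\sum_{j\le k}(h+\hat\epsilon_j^2)|D_{j-5}|^p,$$
where
$$M_{jk}=\frac ph|D_{j-1}|^{p-2}\int_0^{t_k}\big\langle D_{j-1},\partial_uH_j(t,U(t_{j-1}))D_{j-1}\big\rangle\,dt.$$
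We have $|M_{jk}|\le C\epsilon_j|D_{j-1}|^p$ and $|\mathbb E(M_{jk}|\mathcal F_{j-1})|\le Ch|D_{j-1}|^p$. Also, $\hat\epsilon_j$ is independent of $D_{j-5}$, and $\mathbb E\hat\epsilon_j^2\le Ch$. Gronwall's inequality gives $\max_k\mathbb E|D_k|^p\le C_p$ for every such $p$.

It follows that $\sum_j\mathbb E\epsilon_j^2|D_{j-1}|^{2p}\le C$. This bounds in $L^2$ the maximum of the terms with $j=k-1,k$. The other $M_{jk}$ do not depend on $k$, and Doob's inequality applies to their conditionally centered sums. Therefore $\mathbb E\sup_t|D(t)|^p\le C_p$, and
$$\mathbb E\|Y^{i,z}-Y^{i,z'}\|_\infty^p\le C_p|z-z'|^p. \tag{3.21}$$

*Convergence for finitely many initial values.* Define
$$\mu_j(u)=\int H_j(t,u)\,dt,\qquad\rho_j(u)=\frac1h\int\partial_uH_j(t,u)\int_{t_{j-1}}^tH(t',u)\,dt'\,dt.$$
A bounded number of cells at either end can be ignored by (3.12). For the others, Taylor's formula and (3.20) give
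$$\int H_j(t,U(t))\,dt=\mu_j(U(t_{j-1}))+\rho_j(U(t_{j-3}))+O(h^2\hat\epsilon_j+h\hat\epsilon_j^3).$$
After multiplication by $\sqrt N$, the remainders have total expectation at most $C\sqrt h+C\kappa_n\max_jm\mathbb E\hat\epsilon_j^3$. This tends to 0 by uniform integrability.

We next compute moments. By uniform integrability the truncation can be ignored here, and then only cell $j$ contributes to $\mathbb E\rho_j$. After rescaling by $1/h$, this cell converges to a piece $\mathcal C$ of a cylinder with axis $v=v(x(t_j))$ and length $a|v|$. For $f$ supported in the cylinder,
$$\int_{\mathcal C}\int_{\mathbb R}f(\sigma v-w)\,d\sigma\,dw=a\int f.$$
Apply this to the three functions
$$K(u+w)\int_{\mathbb R}K(u'+w+\sigma v)\,d\sigma,\quad\nabla K(u+w)\int_0^\infty K(u+w-\sigma v)\,d\sigma,\quad K(u+w)\int_0^\infty K(u+w-\sigma v)\,d\sigma.$$
Uniformly in $u,u'$, we obtain
$$N\,\mathbb E\mu_j(u)\mu_j(u')^*=\ell\chi(u)\chi(u')\Gamma(t_j,u-u')+o(h),$$
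$$\sqrt N\,\mathbb E\mu_j(u)=o(h),\qquad\sqrt N\,\mathbb E\rho_j(u)=\ell\kappa\,b_\chi(t_j,u)+o(h),$$
where $b_\chi(t,u)=\chi(u)^2b(t)+\frac12\chi(u)\Gamma(t,0)\nabla\chi(u)$.

The function $\rho_j$ depends only on cells $j-2,\dots,j+2$. Hence the variables $\sqrt N(\rho_j-\mathbb E\rho_j)(U(t_{j-3}))$ are martingale differences within each residue class modulo 5. Divided by $h$, they are uniformly integrable. By truncation and Doob's inequality, their maximal partial sum tends to 0 in $L^1$.

We now use Theorem 7.4.1 of [6]. It states that $X_n=M_n+B_n$, with $M_n$ a martingale and convergent initial values, converges to the diffusion with continuous coefficients $(\mathsf a,\mathsf b)$ whose martingale problem is well posed, provided that the following hold up to the exit from any ball:

- the largest jumps of $X_n$ and $B_n$ tend to 0 in $L^2$, and that of $\langle M_n\rangle$ tends to 0 in $L^1$;
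- $B_n-\int\mathsf b(X_n)$ and $\langle M_n\rangle-\int\mathsf a(X_n)$ tend to 0 uniformly in probability.

Take for $X_n$ the time coordinate together with finitely many $Y^{i,z}$, sampled at the $t_k$. Take the martingale increments to be $\sqrt N(\mu_j-\mathbb E\mu_j)(U(t_{j-1}))$. The jump conditions follow from (3.12) and the moment formulas, and the remaining conditions were just verified. Thus the $Y^{i,z}$ converge jointly to $\phi^\chi(z)$, where
$$d\phi_t^\chi=[v'(x(t))\phi_t^\chi+\kappa b_\chi(t,\kappa\phi_t^\chi)]\,dt+\chi(\kappa\phi_t^\chi)W(dt,\kappa\phi_t^\chi).$$
This equation has Lipschitz coefficients, so its martingale problems are well posed. The field $W$ is the same for all laps, since the limiting covariations do not depend on $i$.

*Conclusion.* By (3.21) with $p>d$ and Kolmogorov's criterion, the convergence holds for the random maps $(t,z)\mapsto Y^{i,z}(t)$ in the locally uniform topology. Composition is continuous in this topology, so the concatenated paths converge too. Their limit equals $\zeta_\kappa$ on the event $\kappa\|\zeta_\kappa\|_\infty<A-1$. Letting $A\to\infty$ removes the cutoff. □

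**PROOF OF THEOREM 3.** It suffices to prove boundedness in probability along any sequence $v_n\in\mathcal V_\alpha$. By compactness we may assume that $v_n$ converges uniformly to a Lipschitz field $v$, whose curve is one-to-one. Condition $(A_2)$ holds because $\alpha\ge1$.

Repeat the proof of Theorem 1 with the coordinates built for $v$. Their construction needs only $x\in C^1$. The bounds (3.4), (3.5) and (3.14) hold for uniformly Lipschitz fields with $\varpi=1$. Relations (3.6)–(3.8), (3.12) and (3.17) remain valid.

Apply (3.15) to $\Lambda_k=\int_{I_k}r$, using $\|\Lambda_k\|_2\le Chm^{-1/2}$ for $l\le1$. This gives $\|\Xi\|_\infty=O_P(N^{-1/2}+m^{-1})$. The smoothing bias of the field is $O(h^\alpha)$. By (3.8) and Gronwall's inequality, the error of $\hat X$ is therefore $O_P(h^\alpha+N^{-1/2}+m^{-1})$. Finally, $N^{-1/2}=h^\alpha$ and $m^{-1}=h^{2\alpha-1}\le h^\alpha$. □

## 4. Implementation and an example

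4.1. *Tracking the new bias.* The function $B$ solves a linear equation with the same matrix as the covariance equation of [8], so the two can be computed together. For a spherically symmetric kernel,
$$b=-\Big(\int K^2\Big)\Big(v+\frac{\Sigma v}{|v|^2}\Big).$$
With isotropic noise the estimate lags behind the true curve. If $\Sigma v$ is not parallel to $v$, it is also pushed sideways.

For any $C^1$ field, the choice $h=n^{-1/(d+1)}$ in Theorem 1 gives
$$n^{1/(d+1)}(\hat X-x)\Rightarrow\zeta+B.$$
The only unknown quantities in this limit are $\Sigma$ and the values of $v$ and $v'$ along the curve. No second derivative has to exist or be estimated.

4.2. *The circular field.* We return to the field used in the simulations of [8]. Let $d=2$, $x_0=(1,0)$, and $v(x)=(-x_2,x_1)/|x|$ near the unit circle. Let $\Sigma=\mathbb I$, and let $K\in C^3$ be spherically symmetric. Denote by $R_k=\langle\zeta_\kappa(2\pi k),x_0\rangle$ the limiting radial error after $k$ laps.

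**PROPOSITION 2.** *If $\kappa=0$, then $R_k=kR_1$. If $\kappa>0$, then $(R_1,R_2)$ is not Gaussian. In the latter case no nonrandom centering of $\sqrt N\hat X$ has a Gaussian limit on $[0,4\pi]$.*

**PROOF.** Differentiating $\langle v(x),x\rangle=0$ gives $\langle v'(x)z,x\rangle+\langle v(x),z\rangle=0$. Also, $b$ is tangent to the circle. By (2.2), the radial components $\langle\phi_t(z),x(t)\rangle$ are therefore martingales.

Two such components, at positions $r$ and $r'$, have covariation rate $\psi(\kappa(r-r'))$. Here $\psi(r)=\int\bar K(w)\bar K(w+r)\,dw$, and $\bar K$ is the one-dimensional marginal of $K$. So they form a flow $f_t$ of increasing diffeomorphisms of $\mathbb R$. With $f=f_{2\pi}$ we have $R_{k+1}=f(R_k)$. If $\kappa=0$, then $f$ is a translation, which proves the first claim.

Let $\kappa>0$. We have $\psi(0)>0$, $\psi'(0)=0$ and $\psi''(0)<0$. By Lévy's characterization, $R_1=f(0)$ and $\log f'(0)$ are independent nondegenerate normal variables. Since $\psi\in C^6$ has bounded derivatives, $H=\sup_{|r|\le1}|f''(r)|$ has all moments ([10], Section 4.6).

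Suppose $(R_1,R_2)$ is Gaussian. Then $R_2-R_1=cR_1+Z$, with $c$ constant and $Z$ independent of $R_1$. But $R_2-R_1=f(R_1)-f(0)$ has the sign of $R_1$, which forces $Z=0$. Hence $|f'(0)-c|\le H|R_1|$ whenever $0<|R_1|\le1$, and
$$\mathbb P\{|R_1|<\delta,\ |f'(0)-c|>1\}\le\mathbb P\{H>1/\delta\}=O(\delta^2).$$
By independence, the left side is at least a positive multiple of $\delta$ as $\delta\to0$. This is a contradiction. Finally, a change of nonrandom centering can only translate the limit. □

Thus, even when $\kappa=0$, the radial variance after $k$ laps is $k^2$ times its value after one lap. Continuing the covariance equation for open arcs would give the factor $k$.
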